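\documentclass[12pt]{amsart}

\usepackage{amssymb,mathtools,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand\step[2]{\medbreak\noindent{\bf Step #1.} {\sl #2}\smallbreak}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\ZZ{\mathbb Z}

\begin{document}

\title[Injective codings of Bowen factors]{Injective codings of Bowen factors:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of J.~Buzzi turns a finite-to-one factor of a Markov shift with a locally finite Bowen relation into an \emph{injective} coding that misses no invariant measure. We give a short and direct proof. Each point is recorded by the sets of symbols that its preimages use at each time. Every such record contains a word at which records can be cut and glued, and the returns to these words define the new Markov shift. Preimages are never counted, so the finite-to-one assumption can be dropped.
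\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

Throughout, dynamical systems are Borel automorphisms of standard Borel spaces, and \emph{measure} means invariant Borel probability measure, ergodic or not. Markov shifts are two-sided and have at most countably many symbols (Section~\ref{s-definitions} fixes the notation). For $\chi>0$, an ergodic measure of a surface diffeomorphism is \emph{$\chi$-hyperbolic} if one of its Lyapunov exponents is above $\chi$ and the other is below $-\chi$.

Sarig \cite{Sarig} coded these measures by a finite-to-one symbolic extension. Buzzi then showed that the multiplicity can be removed at no cost in regularity:

\begin{theorem}[Buzzi \cite{Buzzi}]\label{thm-surface}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism, $\alpha>0$, of a closed surface $M$, with positive topological entropy, and let $\chi>0$. Some Markov shift admits an injective H\"older-continuous semiconjugacy into $(f,M)$ whose image carries every $\chi$-hyperbolic measure.
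\end{theorem}

Behind this result is a purely symbolic statement, the Main Theorem of \cite{Buzzi}. The purpose of this note is to give a short proof of that statement.

\subsection{General theorem}

Let $(S,X)$ be a Markov shift with alphabet $\cA$. Its \emph{regular part} $X^\#$ consists of those $x\in X$ for which each of $(x_n)_{n\le0}$ and $(x_n)_{n\geq0}$ takes some value infinitely many times. A \emph{semiconjugacy} from $X^\#$ to a dynamical system $(T,Y)$ is a map $\pi:X^\#\to Y$, not necessarily onto, with $\pi\circ S=T\circ\pi$. The next notion is due to Boyle and Buzzi \cite{BB}, following Bowen \cite{Bowen}.

\begin{definition}
A \emph{Bowen relation} for $\pi$ is a reflexive and symmetric relation $\sim$ on $\cA$ such that
\begin{equation}\label{eq-Bowen}
 \forall x,x'\in X^\#\qquad \pi(x)=\pi(x')\iff x_n\sim x'_n\text{ for all }n\in\ZZ .
\end{equation}
It is \emph{locally finite} if each symbol is related to only finitely many symbols.
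\end{definition}

The relation $\sim$ need not be transitive. We prove:

\begin{maintheorem}
Let $(S,X)$ be a Markov shift, $(T,Y)$ a dynamical system, and $\pi:X^\#\to Y$ a Borel semiconjugacy with a locally finite Bowen relation. There exist a Markov shift $(\tilde S,\tilde X)$ and a $1$-Lipschitz map $\phi:\tilde X\to X^\#$ such that:
\begin{enumerate}[\quad(1)]
 \item $\pi\circ\phi:\tilde X\to Y$ is injective and $(\pi\circ\phi)\circ\tilde S=T\circ(\pi\circ\phi)$;
 \item $\mu\bigl(\pi(X^\#)\setminus\pi\circ\phi(\tilde X^\#)\bigr)=0$ for every measure $\mu$ of $(T,Y)$.
\end{enumerate}
\end{maintheorem}

Buzzi's Main Theorem is the same statement under the additional assumption that $\pi$ is finite-to-one.

\subsection{Comments and earlier work}

\subsubsection*{Ingredients of the proof}
The argument of \cite{Buzzi}, the only one we know of, is organized around the number of preimages. It analyzes the structure of a typical finite fiber \cite[Prop.~3.9]{Buzzi}, builds a ``Bowen quotient'' from the $N$-element subsets of the fibers \cite[Thm.~3.3]{Buzzi}, and detects the smallest fibers through a theory of degree \cite[Thm.~4.6]{Buzzi}. These constructions are iterated, once for each cardinality, and each stage ends with a loop graph. Bowen quotients and their degrees are also used in the recent work \cite{LT}.

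We need a single loop graph and none of the other stages. We replace a point $y$ by the sequence $F(y)$ of the sets $\{x_n:\pi(x)=y\}$, $n\in\ZZ$. This makes injectivity automatic, and the difficulty is now to recognize the sequences of sets that describe a \emph{whole} fiber. By compactness, the fact that no symbol is missing at a given time is certified by a finite word, which we call magic (Lemma~\ref{lem-magic}). By splicing paths, no symbol can go missing between two magic words either (Proposition~\ref{prop-glue}). Hence the returns to a magic word can be concatenated at will, which is the required Markov property.

\subsubsection*{Sources}
The closest work is \cite{Buzzi}, and we borrow several devices from it. The sets $F(y)_n$ appear in its Proposition~3.9. Our choice of a Lipschitz lift adapts its Fact~3.10, and our compactness argument is that of its Lemma~4.4. Our loop graph, in which earlier words have priority over later ones, is that of its Lemma~5.9, except that minimal words save us from reordering. (Numbers refer to the arXiv version.)

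Taking sets of related symbols as new symbols goes back to Manning \cite{Manning}, see also \cite{BB}, and is akin to the subset construction for sofic shifts \cite[Chap.~3]{LM}. Our magic words are a variant of the classical ones \cite[Chap.~9]{LM}; see \cite{AQ} for another variant suited to infinite fibers. They play the role of the synchronizing words of Blanchard and Hansel \cite{BH}. Coding by return words is standard \cite{Durand,BPR}, and Thomsen \cite{Th04,Th26} has stratified sofic shifts by repeatedly removing the points that contain a synchronizing word. What we add is to code by whole fibers, to define magic words by an inclusion rather than by a minimal cardinality, and to prove Proposition~\ref{prop-glue}. Our proof of the Main Theorem uses no result of the works just cited.

\subsubsection*{Local compactness and transitivity}
As in \cite{Buzzi}, the shift $\tilde X$ is in general neither locally compact nor transitive. We do not address the questions raised there about these properties, nor the partial answers given there.

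\subsection{Outline of the paper}
After the definitions of Section~\ref{s-definitions}, we introduce the sequences $F(y)$ in Section~\ref{s-fiber} and show how to glue them in Section~\ref{s-magic}. The Main Theorem is proved in Section~\ref{s-main} and Theorem~\ref{thm-surface} in Section~\ref{s-application}.

\section{Definitions and notation}\label{s-definitions}

\subsection{Borel systems}\label{s-Borel}
Measures are tacitly completed. Besides Poincar\'e recurrence, we need one classical fact. If $g$ is a Borel map between standard Borel spaces and $E$ is a Borel set, then $g(E)$ is analytic, hence measurable for every Borel probability measure \cite[(14.4), (21.10)]{Kechris}. When $g$ is finite-to-one, $g(E)$ is even Borel \cite[(18.10)]{Kechris}.

\subsection{Symbolic dynamics}
On any countable alphabet, $S$ denotes the left shift of two-sided sequences, and the distance is $d(x,x'):=\exp(-\inf\{|n|:x_n\ne x'_n\})$. Thus a map $\phi$ is $1$-Lipschitz as soon as $\phi(x)_{[-n,n]}$ depends only on $x_{[-n,n]}$ for every $n\geq0$. A \emph{Markov shift} is the set of all bi-infinite paths of vertices on a countable directed graph, together with the shift.

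Words are finite and nonempty, and are indexed as $w=w_0\dots w_{|w|-1}$. The word $w$ \emph{occurs at} $n$ in a sequence or word $z$ if $z_{[n,n+|w|)}=w$. The set of words that occur in elements of a set $Z$ of sequences is $\cL(Z)$. A sequence $z$ is \emph{word recurrent} if, for every word occurring in $z$, the positions where it occurs are unbounded above and below.

\medbreak

In Sections \ref{s-fiber} to \ref{s-main}, $\pi:X^\#\to Y$ is as in the Main Theorem, $\sim$ is its locally finite Bowen relation, and $\cG$ is the graph on the alphabet $\cA$ that defines $X$.

\section{Fiber sequences}\label{s-fiber}

\subsection{Definition}
Let $\cB$ be the countable set of nonempty finite subsets of $\cA$ whose elements are pairwise related. For $a\in\cA$ and $B\in\cB$, write $a\sim B$ if $a\sim b$ for \emph{every} $b\in B$. Note that $a\in B$ implies $a\sim B$, and that only finitely many $a$ satisfy $a\sim B$.

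\begin{definition}
The \emph{fiber sequence} $F(y)$ of a point $y\in\pi(X^\#)$ is given by
$$
  F(y)_n:=\{x_n:x\in\pi^{-1}(y)\}\qquad(n\in\ZZ).
$$
The set of all fiber sequences is denoted by $Z$.
\end{definition}

By \eqref{eq-Bowen} and local finiteness, $Z\subset\cB^\ZZ$. Since $S$ and $T$ are bijections, we have $\pi^{-1}(Ty)=S(\pi^{-1}(y))$. Therefore $F\circ T=S\circ F$ and $S(Z)=Z$.

\subsection{Threads}
A \emph{thread} of a sequence $z\in\cB^\ZZ$ is a point $x\in X$ such that $x_n\in z_n$ for all $n\in\ZZ$.

\begin{lemma}\label{lem-fiber}
Let $z=F(y)$. If $x\in X$ satisfies $x_n\sim z_n$ for all $n\in\ZZ$, then $x\in X^\#$ and $\pi(x)=y$, so that $x$ is a thread of $z$. In particular, $\pi^{-1}(y)$ is exactly the set of threads of $F(y)$, and $F:\pi(X^\#)\to Z$ is a bijection.
\end{lemma}

\begin{proof}
Pick $x'\in\pi^{-1}(y)$. Then $x_n\sim x'_n$ for all $n$. Some symbol $a$ equals $x'_n$ for infinitely many $n\geq0$. For these $n$, the symbol $x_n$ lies in the finite set $\{b:b\sim a\}$, so it takes some value infinitely many times. The same holds for $n\le 0$. Hence $x\in X^\#$, and $\pi(x)=y$ by \eqref{eq-Bowen}.
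\end{proof}

\begin{lemma}\label{lem-thread}
Let $z\in\cB^\ZZ$ satisfy $z_nz_{n+1}\in\cL(Z)$ for all $n$. For any $m\in\ZZ$ and $a\in z_m$, some thread $x$ of $z$ has $x_m=a$. Moreover, there is a $1$-Lipschitz map $\theta:Z\to X^\#$ such that $\pi\circ\theta=F^{-1}$.
\end{lemma}

\begin{proof}
By the definition of $F$, if $A,B\in\cB$ and $AB\in\cL(Z)$, then every element of $A$ has a $\cG$-successor in $B$ and every element of $B$ has a $\cG$-predecessor in $A$. Fix a total order on $\cA$ and set $x_m:=a$. For $n\geq m$, let $x_{n+1}$ be the least successor of $x_n$ in $z_{n+1}$. For $n\le m$, let $x_{n-1}$ be the least predecessor of $x_n$ in $z_{n-1}$. This defines a thread.

For $z\in Z$, let $\theta(z)$ be the thread obtained from $m=0$ and $a=\min z_0$. Then $\theta(z)_{[-n,n]}$ depends only on $z_{[-n,n]}$. By Lemma~\ref{lem-fiber}, $\theta(z)\in X^\#$ and $\pi(\theta(z))=F^{-1}(z)$.
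\end{proof}

\section{Magic words}\label{s-magic}

\subsection{Definition and existence}
We single out the words for which Lemma~\ref{lem-fiber} has a finite counterpart.

\begin{definition}\label{def-magic}
A word $W\in\cL(Z)$ is \emph{magic} if there is an index $0\le c<|W|$ such that, for every path $v_0\to\dots\to v_{|W|-1}$ on $\cG$,
$$
   v_j\sim W_j\text{ for all }0\le j<|W|\quad\implies\quad v_c\in W_c .
$$
\end{definition}

\begin{lemma}\label{lem-magic}
Every $z\in Z$ contains a magic word.
\end{lemma}

\begin{proof}
Otherwise, for each $r\geq0$, there is a path $v^r_{-r}\to\dots\to v^r_r$ with $v^r_n\sim z_n$ for all $|n|\le r$ and $v^r_0\notin z_0$. For fixed $n$, the symbols $v^r_n$ range over a finite set. A diagonal extraction therefore gives $x\in X$ with $x_n\sim z_n$ for all $n$ and $x_0\notin z_0$. This contradicts Lemma~\ref{lem-fiber}.
\end{proof}

\subsection{Gluing}
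The following is the heart of the proof.

\begin{proposition}\label{prop-glue}
Let $W$ be a magic word, $z\in\cB^\ZZ$, and $(n_k)_{k\in\ZZ}$ a strictly increasing sequence of integers. Assume that, for every $k$, the word $W$ occurs in $z$ at $n_k$ and $z_{[n_k,n_{k+1}+|W|)}\in\cL(Z)$. Then $z\in Z$.
\end{proposition}

\begin{proof}
Let $c$ be as in Definition~\ref{def-magic} and set $m_k:=n_k+c$.

\step{1}{There is $y\in\pi(X^\#)$ such that $z_n\subset F(y)_n$ for all $n$.}

Each word $z_nz_{n+1}$ is in $\cL(Z)$. By Lemma~\ref{lem-thread}, every element of every $z_n$ lies on a thread of $z$. Each thread visits the finite set $W_0$ at all the times $n_k$, so it belongs to $X^\#$. Any two threads are related at all times, so by \eqref{eq-Bowen} they have the same image. Take $y$ to be this image.

\step{2}{Every $x\in\pi^{-1}(y)$ is a thread of $z$.}

For all $n$ we have $x_n\sim F(y)_n$, hence $x_n\sim z_n$ by Step~1. Since $W$ is magic, it follows that $x_{m_k}\in z_{m_k}$ for all $k$.

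Fix $k$. By assumption, some $z'\in Z$ agrees with $z$ on $[m_k,m_{k+1}]$. By Lemma~\ref{lem-thread}, $z'$ has threads $x^-$ and $x^+$ with $x^-_{m_k}=x_{m_k}$ and $x^+_{m_{k+1}}=x_{m_{k+1}}$. The spliced sequence
$$
   x':=x^-_{(-\infty,m_k)}\;x_{[m_k,m_{k+1}]}\;x^+_{(m_{k+1},\infty)}
$$
is a path on $\cG$ and satisfies $x'_n\sim z'_n$ for all $n$. By Lemma~\ref{lem-fiber}, it is a thread of $z'$. Thus $x_n\in z'_n=z_n$ for $m_k\le n\le m_{k+1}$. These intervals cover $\ZZ$, which proves Step~2.

\medbreak
Step~2 says that $F(y)_n\subset z_n$ for all $n$. Hence $z=F(y)$.
\end{proof}

{\footnotesize
\begin{example}\label{ex-even}
Let $\cG$ have the arrows $a\to a$, $a\to b$, $b\to b'$, $b'\to b$, $b'\to a$. Let $\pi$ replace $a$ by $1$ and $b,b'$ by $0$, so that $b\sim b'$ and the image is the even shift. Then $F(0^\infty)=\{b,b'\}^\infty$ and all other fiber sequences consist of singletons. A word of $\cL(Z)$ is magic if and only if it contains the letter $\{a\}$ or the letter $\{b,b'\}$. The sequence $(\{b\}\{b'\})^\infty$ has all its words in $\cL(Z)$, but it is not in $Z$. So the proposition fails for general words $W$.
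\end{example}
}

\section{The injective coding}\label{s-main}

\subsection{Return words}
Call a magic word \emph{minimal} if no shorter magic word occurs in it. Let $W^1,W^2,\dots$ be a finite or infinite list, without repetition and in any order, of the minimal magic words. By Lemma~\ref{lem-magic}, every $z\in Z$ contains one of them.

\begin{definition}
An \emph{$i$-return word} is a word $u$ such that:
\begin{itemize}
 \item[-] $uW^i\in\cL(Z)$;
 \item[-] $W^i$ occurs in $uW^i$ at $0$ and at $|u|$, and nowhere else;
 \item[-] no $W^j$ with $j<i$ occurs in $uW^i$.
\end{itemize}
\end{definition}

The two occurrences of $W^i$ are allowed to overlap.

\begin{lemma}\label{lem-return}
Let $z\in\cB^\ZZ$ and let $(n_k)_{k\in\ZZ}$ be strictly increasing integers such that every $u^k:=z_{[n_k,n_{k+1})}$ is an $i$-return word, for the same $i$. Then $z\in Z$, no $W^j$ with $j<i$ occurs in $z$, and $W^i$ occurs in $z$ exactly at the positions $n_k$.
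\end{lemma}

\begin{proof}
Each word $u^kW^i$ begins with $W^i$. By induction on $l-k\geq0$, so does $u^k\cdots u^lW^i$. Taking $l$ large, we see that $W^i$ occurs in $z$ at $n_k$, for every $k$. Hence $z_{[n_k,n_{k+1}+|W^i|)}=u^kW^i\in\cL(Z)$, and Proposition~\ref{prop-glue} gives $z\in Z$.

Suppose that $W^j$, with $j\le i$, occurs in $z$ at some $n\in[n_k,n_{k+1})$. Since $W^j$ is minimal, this occurrence cannot contain the occurrence of $W^i$ at $n_{k+1}$. It therefore lies inside $z_{[n_k,n_{k+1}+|W^i|)}=u^kW^i$, which forces $j=i$ and $n=n_k$.
\end{proof}

\subsection{Proof of the Main Theorem}
Consider the countable graph whose vertices are the triples $(i,u,t)$, where $u$ is an $i$-return word and $0\le t<|u|$, and whose arrows are
$$\begin{aligned}
  (i,u,t)&\to(i,u,t+1) &&\text{for }0\le t<|u|-1,\\
  (i,u,|u|-1)&\to(i,u',0) &&\text{for all $i$-return words }u,u'.
\end{aligned}$$
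Let $(\tilde S,\tilde X)$ be its Markov shift. Let $p:\tilde X\to\cB^\ZZ$ replace each vertex $(i,u,t)$ by the letter $u_t$. This map is $1$-Lipschitz and commutes with the shifts.

\step{1}{The map $\phi$ and item (1).}

A point $\tilde x\in\tilde X$ amounts to an index $i$, a sequence $z=p(\tilde x)$, and a way of cutting $z$ into $i$-return words. By Lemma~\ref{lem-return}, $z$ belongs to $Z$ and determines the other data: $i$ is the least index such that $W^i$ occurs in $z$, and the cuts are at the occurrences of $W^i$. Thus $p$ is an injection of $\tilde X$ into $Z$. With $\theta$ from Lemma~\ref{lem-thread}, set
$$
   \phi:=\theta\circ p:\tilde X\to X^\#.
$$
This map is $1$-Lipschitz, and $\pi\circ\phi=F^{-1}\circ p$ is an injective semiconjugacy.

\step{2}{Every word recurrent $z\in Z$ belongs to $p(\tilde X^\#)$.}

Let $i$ be the least index such that $W^i$ occurs in $z$. The positions where $W^i$ occurs are unbounded above and below, and they cut $z$ into $i$-return words. Hence $z=p(\tilde x)$ for some $\tilde x\in\tilde X$. Let $u$ be one of these return words. Then $uW^i$ occurs in $z$, and $\tilde x_n=(i,u,0)$ whenever it occurs at $n$. By word recurrence, $\tilde x\in\tilde X^\#$.

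\step{3}{Item (2).}

Let $\mu$ be a measure of $(T,Y)$. By Section~\ref{s-Borel}, the set $\pi(X^\#)$ is $\mu$-measurable, and so are the sets
$$
   \{y\in\pi(X^\#):a\in F(y)_n\}=\pi(\{x\in X^\#:x_n=a\})\qquad(a\in\cA,\ n\in\ZZ).
$$
Taking complements and countable intersections, we find that
$$
   E_{w,n}:=\{y\in\pi(X^\#): w\text{ occurs at $n$ in }F(y)\}
$$
is $\mu$-measurable for all $w\in\cL(Z)$ and $n\in\ZZ$. Apply Poincar\'e recurrence, for $T$ and for $T^{-1}$, to these countably many sets. Since $F\circ T=S\circ F$, the sequence $F(y)$ is word recurrent for $\mu$-almost every $y\in\pi(X^\#)$. By Step~2, every such $y$ lies in $F^{-1}(p(\tilde X^\#))=\pi\circ\phi(\tilde X^\#)$. The Main Theorem is proved. \qed

\section{Application to surface diffeomorphisms}\label{s-application}

For completeness, we repeat Buzzi's deduction of the smooth statement.

\begin{proof}[Proof of Theorem~\ref{thm-surface}]
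Sarig \cite{Sarig} constructs a Markov shift $X$ and a H\"older-continuous map $\pi:X\to M$ with $\pi\circ S=f\circ\pi$, such that $\pi(X^\#)$ carries every $\chi$-hyperbolic measure. His affiliation relation is a locally finite Bowen relation for $\pi|X^\#$, see \cite[Sec.~12.3]{Sarig} and \cite[Sec.~8]{BB}. The Main Theorem applies. The resulting injective semiconjugacy $\pi\circ\phi$ is H\"older-continuous because $\phi$ is Lipschitz, and its image carries every $\chi$-hyperbolic measure by item~(2).
\end{proof}

Theorem~1.1 of \cite{Buzzi} also bounds the exponents of the coded periodic orbits. That bound comes from a separate estimate on Sarig's charts \cite[Sec.~6]{Buzzi}, which does not involve the recoding.

\end{document}
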